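\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\MDT}{\mathrm{MDT}}
\newcommand{\ql}{\mathrm{ql}}
\newcommand{\iw}[1]{\mathfrak{i}_W(#1)}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Vishik's theorem for generically smooth quadrics]{A short proof of Vishik's theorem for generically smooth quadrics in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Vishik transfers an indecomposable motivic summand from one smooth quadric to another when suitable quadratic Grassmannians of the two are stably birational. Scully and Zhu recently obtained a discrete version for all anisotropic nonquasilinear quadratic forms in characteristic $2$, whose quadrics may be singular. We give a short proof of their theorem, including the necessary intersection theory. It rests on one descent along a diagonal and one parity count, and requires no prior structure theory for the summands.
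\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be an anisotropic quadratic form over a field $F$, with projective quadric $X$. When $X$ is smooth, its Chow motive modulo $2$ becomes a sum of Tate motives over an algebraic closure, and the indecomposable summands over $F$ sort these into blocks. The set of blocks is the \emph{motivic decomposition type} $\MDT(\varphi)$. Suppose that $\psi$ is a second anisotropic form, and that the inequalities of Witt indices $\iw{\varphi_K}>m$ and $\iw{\psi_K}>n$ hold for the same extensions $K/F$. In characteristic not $2$, Vishik showed that a block of $\varphi$ beginning in dimension $m$ then reappears, shifted by $n-m$, as a block of $\psi$ (\cite[\S 4]{Vishik1}).

In characteristic $2$, an anisotropic quadric can be singular. As long as its smooth locus is nonempty, Totaro (\cite[\S 3]{Totaro}) and Karpenko (\cite{Karpenko2}) showed that this locus can stand in for it in calculations modulo $2$. Building on this, Scully and Zhu defined $\MDT(\varphi)$ for all anisotropic nonquasilinear forms, and proved the analogue of Vishik's theorem with the hypothesis imposed on separable extensions only (\cite[Thm.~8.3]{SZ}). Their result is Theorem \ref{THMmain} below, and our aim is to prove it more simply.

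The proof in \cite{SZ}, which is the only one we know in this generality, first carries the structure theory of \cite[\S 73]{EKM} over to singular quadrics. This comprises the connections forced by the splitting pattern, the shifting of blocks within a shell, and the position of the top of a block (\cite[Props.~7.13, 7.14, Cor.~7.15]{SZ}). It then compares the splitting towers of the two forms (\cite[Lems.~8.1, 8.2]{SZ}), matches the ends of two blocks, and repeats the argument with the forms exchanged. We bypass these steps. Rational correspondences can be treated as partial bijections of finite sets, so it suffices to send \emph{any one} element of a block to the other quadric and back. A parity count supplies such an element, and we never have to determine which one it is. The shifting of blocks within a shell then becomes a corollary. The foundations also shorten, thanks to a classical fact on multiplicities: over a separably closed field of characteristic $2$, all cycles on a scheme without rational points become even over the algebraic closure.

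Several ingredients are borrowed. The results of \S\S \ref{SECcycles}--\ref{SECshifts} on quadrics are in substance those of \cite{Karpenko2} and \cite[\S\S 2--7]{SZ}, and are standard in the smooth case. We reprove them, using the same stratification and incidence variety. Our negligible classes are a form of Vishik's anisotropic classes (\cite{Vishik2}). The descent in Proposition \ref{PROPdescent} is an operator form of a construction found in \cite[Prop.~73.23]{EKM} and in the proof of \cite[Thm.~8.3]{SZ}. Applying it both to a summand and to its dual follows De Clercq's going-down theorem (\cite{DeClercq}), which extends \cite[Thm.~4.15]{Vishik1} and \cite[Prop.~4.6]{Karpenko1}. The count in Proposition \ref{PROPparity} adapts that of \cite[Lem.~73.19]{EKM} and \cite[Prop.~7.13]{SZ}, and the proposition takes the place of \cite[Lem.~8.2]{SZ}. None of these results is assumed.

\medskip
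\noindent{\bf Overview.} In \S \ref{SECprelim} we recall the definition of $\MDT$. Section \ref{SECcycles} shows that rational correspondences can be composed, and \S \ref{SECshifts} constructs the few that we need. The theorem is proved in \S \ref{SECmain}.

\medskip
\noindent{\bf Terminology and Notation.} Schemes are separated and of finite type over a field, and $\Ch$ stands for the Chow group modulo $2$. We use the basic operations on Chow groups as in \cite[Chs.~1--3, 6, 8]{Fulton}. Besides Witt decomposition, two facts on quadratic forms are assumed. The first is Springer's theorem: every $0$-cycle on the quadric of an anisotropic form has even degree (\cite[Cor.~18.5]{EKM}). The second is that an anisotropic quasilinear form stays anisotropic over any separable extension (\cite[Prop.~5.3]{Hoffmann}).

\section{Preliminaries on Quadrics and the $\MDT$ Invariant}\label{SECprelim}

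\subsection{Fields and Quadrics}
From now on $F$ has characteristic $2$. Let $\Omega$ be a separable closure of $F(t_1,t_2,\dots)$, with infinitely many variables, and let $\Fb\subset\Ob$ be algebraic closures of $F$ and $\Omega$. Unless we say otherwise, $K$ and $E$ denote subfields of $\Omega$ that are finitely generated extensions of $F$. All of them are separable over $F$.

A quadratic form $\varphi$ over $K$ has \emph{type} $(r,s)$ if it is the orthogonal sum of a nonsingular form of dimension $2r$ and a quasilinear (i.e., diagonal) form $\ql(\varphi)$ of dimension $s$. By a \emph{quadric over $K$} we mean the projective quadric $X$ of a form with $r\geq1$ and with $\ql(\varphi)_\Omega$ anisotropic. This includes the quadrics of all anisotropic nonquasilinear forms over $F$. We write $d_X=2r+s-2$ for the dimension of $X$, and $\iw{X}$ for the Witt index of $\varphi$.

Over the separable closure of $K$, we may choose coordinates in which
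\begin{equation}\label{EQsplit}
\varphi=u_1v_1+\cdots+u_rv_r+\ql(\varphi)(z).
\end{equation}
The nonsmooth locus of $X$ is $S=X\cap\{u=v=0\}$, and $S(\Omega)=\emptyset$. Let $L=\{u=z=0\}\simeq\PP^{r-1}$. For $0\leq i<r$, let $l_i$ be the class on $X$ of an $i$-plane in $L$, and $h^i$ the class of a linear section of codimension $i$. We call $i$ the \emph{index} of these two classes. The choice of $L$ is kept when $K$ is enlarged.

\subsection{The $\MDT$ Invariant}
Let $\Lambda(X)$ be the set of the $2r$ symbols $i_{\mathrm{lo}}$ and $(d_X-i)^{\mathrm{up}}$ with $0\leq i<r$. We identify $i_{\mathrm{lo}}$ with $l_i$ and $(d_X-i)^{\mathrm{up}}$ with $h^i$, so that each symbol records the dimension of its class. Put $i_{\mathrm{lo}}[k]=(i+k)_{\mathrm{lo}}$ and $i^{\mathrm{up}}[k]=(i+k)^{\mathrm{up}}$. For $\Lambda\subseteq\Lambda(X)$, let $a(\Lambda)$ be the least $i$ with $l_i\in\Lambda$, if there is one, and let
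$$\alpha_\Lambda=\sum_{l_i\in\Lambda}h^i\times l_i+\sum_{h^i\in\Lambda}l_i\times h^i.$$
For $\varphi$ anisotropic over $F$, the set $\MDT(\varphi)$ of \cite[\S 7.3]{SZ} consists of the minimal nonempty $\Lambda$ for which $\alpha_\Lambda$ is in the image of $\Ch(X^2)\to\Ch(X^2_{\Fb})$.\footnote{Any $(r-1)$-plane in the smooth locus of $X_{\Fb}$ may serve as $L$ here. Indeed, $X_{\Fb}$ is a cone, with possibly empty vertex, over a smooth quadric, and a plane missing the vertex is rationally equivalent to its projection. By the smooth case, changing $L$ alters $\alpha_\Lambda$ at most by $h^{r-1}\times h^{r-1}$, which is defined over $F$.} This condition may be tested over $\Ob$, since extension of an algebraically closed ground field is injective on $\Ch$ (spread out a relation over a smooth $\Fb$-variety and specialize it at a point).

\section{Rational Correspondences}\label{SECcycles}

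\subsection{Negligible Classes}
For a scheme $T$ over $\Omega$, let $H(T)$ be the image of $\Ch(T)\to\Ch(T_{\Ob})$. For a scheme $Z$ over $K$, put $H(Z)=H(Z_\Omega)$, and call an element of $H(Z)$ \emph{$K$-rational} if it comes from $\Ch(Z)$.

\begin{lemma}\label{LEMvanishing}
If $T(\Omega)=\emptyset$, then $H(T)=0$.
\end{lemma}
\begin{proof}
Let $V\subseteq T$ be closed and integral. As $\Ob/\Omega$ is purely inseparable, $V'=(V_{\Ob})_{\mathrm{red}}$ is irreducible, so $[V_{\Ob}]=\mu[V']$ for some $\mu\geq1$. Choose a finite extension $\Omega'/\Omega$ over which $V'$ is defined. Then $\mu$ is the length of the local $\Omega(V)$-algebra $\Omega(V)\otimes_\Omega\Omega'$. It therefore divides the dimension $[\Omega':\Omega]$ of this algebra, which is a power of $2$. If $\mu$ were $1$, then $V$ would be generically smooth, and would have a point over the separably closed field $\Omega$. Hence $\mu$ is even.
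\end{proof}

A class on a complete $\Omega$-scheme is \emph{negligible} if it is pushed forward from a complete scheme without $\Omega$-points. Such classes form a subgroup, they are stable under external product with any class, and they vanish over $\Ob$ by the lemma.

\subsection{Products of Quadrics}
Let $X$ be a quadric, with smooth locus $U=X\setminus S$. All closed points of $S_\Omega$ have even degree, so the degree modulo $2$ is well defined on $\Ch(U_\Omega)$. For $x,y\in\Ch(X_\Omega)$, put $\pair{x}{y}=\deg(x|_U\cdot y|_U)$. Every linear subspace $M\subseteq X_\Omega$ lies in $U_\Omega$, because $M\cap\{u=v=0\}$ is a linear subspace without $\Omega$-points. Since $X$ has degree $2$, we have
\begin{equation}\label{EQpairing}
\pair{h^i}{h^j}=0,\qquad \pair{h^i}{[M]}=\delta_{i,\dim M}.
\end{equation}
In particular, the Gram matrix of $\Lambda(X)$ is invertible, whatever the values $\pair{l_i}{l_j}$ may be.

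Let $Z$ be complete, and let $y$ be $h^i$ or $[M]$. We can intersect any class on $(X\times Z)_{\Ob}$ with $y$, using $c_1(\mathcal{O}(1))^i$ or the Gysin map of the regular embedding of $M$. Pushing forward to $Z$ gives a map $\epsilon_y\colon\Ch((X\times Z)_{\Ob})\to\Ch(Z_{\Ob})$ with
\begin{equation}\label{EQevaluation}
\epsilon_y(x\times z)=\pair{x}{y}\,z\qquad\text{for }x\in\Ch(X_\Omega),\ z\in\Ch(Z_{\Ob}).
\end{equation}

\begin{proposition}\label{PROPbasis}
Let $P=X_1\times\cdots\times X_t$ be a product of quadrics. The classes $\lambda_1\times\cdots\times\lambda_t$ with $\lambda_i\in\Lambda(X_i)$ form a basis of $H(P)$, and the kernel of $\Ch(P_\Omega)\to H(P)$ consists of the negligible classes.
\end{proposition}
\begin{proof}
Write $P=X\times Z$ and use induction on $t$. Linear independence over $\Ob$ follows from \eqref{EQevaluation} and the invertibility of the Gram matrix. It remains to show that, over $\Omega$, the group $\Ch(X\times Z)$ is generated by negligible classes and classes of the form $h^i\times z$ or $l_i\times z$.

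Let $C=X\cap\{u=0\}$ in the coordinates \eqref{EQsplit}. The map $u\colon X\setminus C\to\PP^{r-1}$ is an affine bundle, so the classes $h^i\times z$ generate $\Ch((X\setminus C)\times Z)$. By localization, we need only consider integral closed subschemes $V\subseteq C\times Z$. If $V\subseteq L\times Z$, then $[V]$ is a sum of classes $l_i\times z$. If not, the quasilinear coordinates define a rational map $V\dashrightarrow S$. The closure of its graph is complete, maps birationally to $V$, and has no $\Omega$-point. Thus $[V]$ is negligible.
\end{proof}

\subsection{Composition}

\begin{proposition}\label{PROPcontraction}
Let $X$ be a quadric and $Z$ a possibly empty product of quadrics over $K$. The pairing descends to $H(X)$, and the contraction
$$c\colon H(X\times X\times Z)\to H(Z),\qquad x\times y\times z\mapsto\pair{x}{y}z,$$
preserves $K$-rationality. If $X$ is anisotropic and $Z=\mathrm{Spec}(K)$, then $c$ vanishes on $K$-rational classes.
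\end{proposition}
\begin{proof}
Given $\gamma\in\Ch((X^2\times Z)_\Omega)$, restrict it to $U^2\times Z$, pull it back along the diagonal of $U$, extend the result to $X\times Z$, and push forward to $Z$. Two extensions differ by a class from $S\times Z$, so the image $c(\gamma)\in H(Z)$ is well defined by Lemma \ref{LEMvanishing}. The map $c$ is additive and has the stated value on external products.

Suppose that $\gamma$ is negligible, say pushed forward along $p\colon T\to(X^2\times Z)_\Omega$. Refined Gysin maps commute with proper pushforward (\cite[Thm.~6.2]{Fulton}), so the pullback of $\gamma$ comes from a cycle on $p^{-1}(\Delta_U\times Z)$. Its closure in $p^{-1}(\Delta_X\times Z)\subseteq T$ gives a negligible extension, and so $c(\gamma)=0$. By Proposition \ref{PROPbasis}, both $c$ and the pairing descend to the groups $H$.

If $\gamma$ is defined over $K$, each step can be performed over $K$. When $Z=\mathrm{Spec}(K)$, the outcome is the degree of a $0$-cycle on $X$, to which Springer's theorem applies.
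\end{proof}

For products of quadrics $P$ and $Q$, we give $H(P)$ the product pairing and identify $H(P\times Q)$ with $\mathrm{Hom}(H(P),H(Q))$, letting $x\times y$ act by $z\mapsto\pair{x}{z}y$. Evaluation and composition of operators are iterated contractions of external products. Hence \emph{$K$-rational operators preserve $K$-rational classes and are closed under composition}. They are clearly also closed under sums, tensor products, exchange of $P$ and $Q$, and passage to homogeneous components. By \eqref{EQevaluation}, an operator $f\in H(X\times Z)$ satisfies $f(y)=\epsilon_y(f)$ when $y$ is $h^i$ or $[M]$.

\section{Rational Shifts and Isotropic Reduction}\label{SECshifts}

In this section, $X$ and $Y$ are quadrics over $K$, the type of $X$ is $(r,s)$, and $w=\iw{X}$.

\subsection{Shifts}\label{SUBSECshifts}
A \emph{shift of degree $k$} is an operator $f\colon H(X)\to H(Y)$ that sends each $\lambda\in\Lambda(X)$ either to $0$ or to the element $\lambda[k]$, which must then lie in $\Lambda(Y)$. We regard $f$ as a partial bijection from $\Lambda(X)$ to $\Lambda(Y)$, and speak of its domain and image in this sense. The shifts of degree $0$ from $X$ to itself are the coordinate projections $e_\Lambda$ for $\Lambda\subseteq\Lambda(X)$. We write $\lambda\to\mu$ \emph{over $K$} if some $K$-rational shift sends $\lambda$ to $\mu$. This relation is transitive.

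By \eqref{EQpairing}, the basis dual to $(l_i,h^i)$ is $(h^i,\,l_i+\sum_j\pair{l_i}{l_j}h^j)$. Up to the classes $h^i\times h^j$, which are $K$-rational, a shift $f$ is therefore equal to
$$\sum_{f(l_i)=l_j}h^i\times l_j+\sum_{f(h^i)=h^j}l_i\times h^j.$$
This has two consequences. First, $e_\Lambda$ is $K$-rational if and only if $\alpha_\Lambda$ is. Second, if $f$ is $K$-rational, then so is its \emph{transpose} $f^t$, the shift defined by
$$f^t(h^j)=h^i\iff f(l_i)=l_j,\qquad f^t(l_j)=l_i\iff f(h^i)=h^j.$$
Note that $(e_\Lambda)^t=e_{\Lambda^t}$, where $\Lambda^t$ is obtained from $\Lambda$ by exchanging each $l_i$ with $h^i$.

\begin{lemma}\label{LEMshift}
If $X$ is anisotropic, then any homogeneous $K$-rational operator $f\colon H(X)\to H(Y)$ becomes a shift after adding suitable classes $h^i\times h^j$. In particular, if any $K$-rational operator sends $l_i$ to $l_j$, then $l_i\to l_j$ over $K$.
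\end{lemma}
\begin{proof}
The coefficient of $l_j$ in $f(h^i)$ is the degree of $(h^i\times h^j)\cdot f$, which is zero by Springer's theorem for $X$. An occurrence of $h^j$ in $f(l_i)$ is removed by adding $h^i\times h^j$. What remains is a shift, as each dimension contains at most one $l_j$ and at most one $h^j$. For the last statement, take the component of degree $j-i$.
\end{proof}

\subsection{Isotropic Reduction}
If $w<r$, the anisotropic part of the form defines a quadric $X'$ over $K$ of type $(r-w,s)$. If $w=0$, we take $X'=X$.

\begin{lemma}\label{LEMreduction}
Suppose that $w<r$.
\begin{enumerate}
\item The shift $\iota\colon H(X')\to H(X)$ given by $l_j\mapsto l_{j+w}$ and $h^j\mapsto h^{j+w}$ for $0\leq j<r-w$ is $K$-rational. So is the inverse partial bijection $\pi=\iota^t$.
\item The identity of $H(X')$ is $K$-rational, and in $\Lambda(X')$ we have $l_j\to l_i$ over $K$ whenever $i\leq j$.
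\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $W$ be a totally isotropic subspace of dimension $w$, so that $X'\subset\PP(W^\perp/W)$. The incidence scheme $I=\{(x',x):x\in\PP(W+x')\}\subset X'\times X$ is a $\PP^w$-bundle over $X'$. Away from the vertex $\PP(W)$, it maps isomorphically to the cone $X\cap\PP(W^\perp)$. As $I$ is flat over $X'$, the class $[I](y)=\epsilon_y([I])$ is that of the cone over $y$. The cone over a linear section of codimension $j$ is a linear section of $X$ of codimension $j+w$. The cone over a $j$-plane is a $(j+w)$-plane, whose class is $l_{j+w}$ modulo the $h^i$ by \eqref{EQpairing}. Lemma \ref{LEMshift} therefore turns $[I]$ into $\iota$.

(2) The identity is $\pi\iota$. Intersecting it with $h^{j-i}$ on the second factor gives a $K$-rational operator sending $l_j$ to $l_i$, and Lemma \ref{LEMshift} applies.
\end{proof}

\begin{corollary}\label{CORspringer}\leavevmode
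\begin{enumerate}
\item The class $l_j\in H(X)$ is $K$-rational if and only if $j<w$.
\item If $e_\Lambda$ is $K$-rational, then $\Lambda$ has an even number of elements of index $\geq w$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) If $j<w$, then $X$ contains a $j$-plane over $K$, whose class is $l_j$ modulo the $h^i$. If $j\geq w$ and $l_j$ were $K$-rational, then $l_0\in H(X')$ would be $K$-rational by Lemma \ref{LEMreduction}, contrary to Springer's theorem.

(2) We may assume that $w<r$. Modulo $2$, this number is the trace of $\pi e_\Lambda\iota$. The trace is the contraction $c(\pi e_\Lambda\iota)$, which is zero by Proposition \ref{PROPcontraction} applied to $X'$.
\end{proof}

\subsection{The Splitting Tower}

\begin{lemma}\label{LEMgeneric}
If $w<r$, there is a finitely generated extension $K^+\subset\Omega$ of $K$ with $\iw{X_{K^+}}>w$ and the following property. For any product $Z$ of quadrics over $K$, every $K^+$-rational $z\in H(Z)$ equals $g(l_0)$ for some $K$-rational $g\colon H(X')\to H(Z)$.
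\end{lemma}
\begin{proof}
The quadric $X'$ is integral and generically smooth, so $K(X')$ is separably generated and embeds in $\Omega$ over $K$. Let $K^+$ be the image and $\eta\in X'(\Omega)$ the corresponding point. The Witt index grows, since $X'$ acquires a point while the quasilinear part stays anisotropic. If $d_{X'}>0$, then $l_0$ is the only basis element of dimension $0$, so $[\eta]=l_0$. If $d_{X'}=0$, we choose the embedding for which $\eta$ is the point $L$.

Represent $z$ by a cycle on the generic fibre of $X'\times Z\to X'$, and let $g$ be the class of its closure. The components of the closure are flat over a dense open subset of $X'$, and this subset contains $\eta$. Hence $g(l_0)=\epsilon_{[\eta]}(g)$ is the class of the fibre at $\eta$, namely $z$.
\end{proof}

For classes $x,y$ on two quadrics over $F$, write $y\preceq x$ if $y$ is $E$-rational for every $E$ over which $x$ is. This relation is transitive. On a single quadric, $l_i\preceq l_j$ for $i\leq j$ by Corollary \ref{CORspringer} (1). The following is Knebusch's generic splitting principle (\cite{Knebusch}) in the form we need.

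\begin{corollary}\label{CORtower}
Let $Y$ be an anisotropic quadric over $F$, and let $l_n\in\Lambda(Y)$. In the tower $F\subset F^+\subset F^{++}\subset\cdots$ formed with respect to $Y$, let $K$ be the last field with $\iw{Y_K}\leq n$. Then $l_q\preceq l_n$ for all $q<\iw{Y_{K^+}}$.
\end{corollary}
\begin{proof}
Suppose that $l_n$ is $E$-rational. Call a field $K_0$ of the tower \emph{good} if all $K_0$-rational classes on products of quadrics over $F$ are $E$-rational. Clearly $F$ is good. Let $K_0$ be good, with $w_0=\iw{Y_{K_0}}\leq n$. By Lemma \ref{LEMgeneric}, a $K_0^+$-rational class on such a product $Z$ has the form $g(l_0)=g\pi(l_{w_0})$, where $g\pi\in H(Y\times Z)$ is $K_0$-rational. Both $g\pi$ and $l_{w_0}$ are $E$-rational, so $K_0^+$ is good. By induction $K^+$ is good, and so $l_q$ is $E$-rational.
\end{proof}

\section{Transfer of Connected Components}\label{SECmain}

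Let $\varphi$ and $\psi$ be anisotropic quadratic forms over $F$ of types $(r,s)$ and $(r',s')$, where $r,r'\geq1$, and let $X$ and $Y$ be their quadrics. We now mark basis elements with the quadric they belong to.

\subsection{Descent and Parity}

\begin{proposition}\label{PROPdescent}
Let $\Lambda\subseteq\Lambda(X)$ be such that $e_\Lambda$ is $F$-rational and $a(\Lambda)=m$. If $l^Y_n\preceq l^X_m$, then $l^X_m\to l^Y_n$ over $F$.
\end{proposition}
\begin{proof}
By Lemma \ref{LEMshift}, it is enough to find an $F$-rational operator sending $l^X_m$ to $l^Y_n$. We find a $K$-rational one for every $K$, by descending induction on $w=\iw{X_K}$. If $w>m$, then $l^Y_n$ is $K$-rational, and we take $h_X^m\times l^Y_n$.

Let $w\leq m$, and form $X'$, $\iota$, $\pi$ and $K^+$ from $X_K$. By induction there is a $K^+$-rational $f^+$ with $f^+(l^X_m)=l^Y_n$. Lemma \ref{LEMgeneric}, with $Z=X\times Y$, gives a $K$-rational operator
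$$g\colon H(X')\otimes H(X)\to H(Y)\quad\text{with}\quad g(l_0\otimes x)=f^+(x).$$
Let $\delta\colon H(X')\to H(X')\otimes H(X')$ be pushforward along the diagonal $\Delta$ of $X'$. It is $K$-rational, being the image of the identity operator under $(\mathrm{id}\times\Delta)_*$. The formula for the diagonal of $\PP^j$ gives $\delta(l_j)=\sum_{i=0}^j l_i\otimes l_{j-i}$. Since $e_\Lambda$ fixes $l^X_m$ and kills $l^X_{m-i}$ for $i>0$, we get
$$l^X_m\overset{\delta\pi}{\longmapsto}\sum_{i=0}^{m-w}l_i\otimes l_{m-w-i}\overset{1\otimes e_\Lambda\iota}{\longmapsto}l_0\otimes l^X_m\overset{g}{\longmapsto}l^Y_n.$$
All three operators are $K$-rational.
\end{proof}

\begin{proposition}\label{PROPparity}
Let $f$ be an $F$-rational shift with $f(l^X_m)=l^Y_n$. If $l^X_m\preceq l^Y_n$, then the image of $f$ contains an element $h_Y^q$ with $l^Y_q\preceq l^Y_n$.
\end{proposition}
\begin{proof}
Take $K\subset K^+$ as in Corollary \ref{CORtower}. The Witt indices $w$ and $w^+$ of $Y$ over these fields satisfy $w\leq n<w^+$. Form $Y'$ from $Y_K$, and write $o$ for $l_0\in\Lambda(Y')$. By Lemma \ref{LEMreduction}, we have $l^Y_j\to o$ over $K$ for all $w\leq j<r'$. The classes $l^Y_{w^+-1}$ and $l^Y_n$ are $K^+$-rational, and hence so is $l^X_m$. Lemmas \ref{LEMgeneric} and \ref{LEMshift} then give $o\to l^Y_{w^+-1}$ and $o\to l^X_m$ over $K$. We thus have a loop of $K$-rational shifts
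$$l^Y_n\longrightarrow o\longrightarrow l^Y_{w^+-1}\longrightarrow o\longrightarrow l^X_m\overset{f}{\longrightarrow}l^Y_n.$$
Its composite has degree $0$. It is therefore $e_\Sigma$ for a subset $\Sigma$ of the image of $f$, and $l^Y_n\in\Sigma$.

Suppose that $l^Y_{n+j}\in\Sigma$ with $n+j<w^+$. The first arrow sends this class to $o[j]$, so $j\geq0$. The second sends it on to $l^Y_{w^+-1+j}$, which is $K^+$-rational because $l^Y_{n+j}$ is. By Corollary \ref{CORspringer} (1), this forces $j\leq0$. Thus $l^Y_n$ is the only $l^Y_i\in\Sigma$ with $i<w^+$.

By Corollary \ref{CORspringer} (2), applied over $K$ and over $K^+$, the number of elements of $\Sigma$ with index in $[w,w^+)$ is even. So $\Sigma$ contains some $h^q_Y$ with $q<w^+$, and $l^Y_q\preceq l^Y_n$ by Corollary \ref{CORtower}.
\end{proof}

\subsection{The Main Result}

\begin{theorem}[{\cite[Thm.~8.3]{SZ}}]\label{THMmain}
Let $0\leq m<r$ and $0\leq n<r'$. Assume that the conditions $\iw{\varphi_K}>m$ and $\iw{\psi_K}>n$ are equivalent for all separable extensions $K/F$. If $\Lambda\in\MDT(\varphi)$ and $a(\Lambda)=m$, then $\Lambda[n-m]\in\MDT(\psi)$.
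\end{theorem}
\begin{proof}
Put $k=n-m$. Rationality and arrows are understood over $F$. By \S \ref{SUBSECshifts}, $\Lambda$ is a minimal nonempty set with $e_\Lambda$ rational. By Corollary \ref{CORspringer} (1), the hypothesis gives $l^X_m\preceq l^Y_n\preceq l^X_m$.

Proposition \ref{PROPdescent} provides a rational shift $f$ of degree $k$ with $f(l^X_m)=l^Y_n$. Replacing $f$ by $fe_\Lambda$, we may assume that its domain lies in $\Lambda$. By Proposition \ref{PROPparity}, there are $j$ and $q$ with
$$h^j_X\in\Lambda,\qquad f(h^j_X)=h^q_Y,\qquad l^Y_q\preceq l^Y_n.$$

We now send $h^q_Y$ back to $h^j_X$. The projection $e_{\Lambda^t}$ is rational and $l^X_j\in\Lambda^t$, so $p=a(\Lambda^t)$ is defined and $p\leq j$. Apply Proposition \ref{PROPparity} to $e_{\Lambda^t}$, which fixes $l^X_p$. This gives $h^i_X\in\Lambda^t$ with $l^X_i\preceq l^X_p$. Then $l^X_i\in\Lambda$, so $m\leq i$, and
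$$l^Y_q\preceq l^Y_n\preceq l^X_m\preceq l^X_i\preceq l^X_p.$$
By Proposition \ref{PROPdescent} for $\Lambda^t$, we have $l^X_p\to l^Y_q$. By Lemma \ref{LEMreduction} (2), we also have $l^X_j\to l^X_p$. Composing and transposing, we obtain a rational shift $g$ with $g(h^q_Y)=h^j_X$. Its degree is necessarily $-k$.

The composite $gf$ is the projection onto a subset of $\Lambda$ containing $h^j_X$, so $gf=e_\Lambda$ by minimality. It follows that $\Lambda[k]\subseteq\Lambda(Y)$ and that $e_{\Lambda[k]}=fg$ is rational. Finally, let $\Sigma\subseteq\Lambda[k]$ be nonempty with $e_\Sigma$ rational. Then $e_{\Sigma[-k]}=ge_\Sigma f$ is rational, so $\Sigma[-k]=\Lambda$. Hence $\Lambda[k]$ is minimal, and it belongs to $\MDT(\psi)$.
\end{proof}

Taking $\psi=\varphi$ recovers the shifting of blocks within a shell (\cite[Prop.~7.14 (1)]{SZ}, and \cite[Prop.~73.23]{EKM} in the smooth case), which is an input to the proof in \cite{SZ}.

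\begin{corollary}
Let $\Lambda\in\MDT(\varphi)$ with $a(\Lambda)=m$, and let $0\leq n<r$. If no separable extension $K/F$ satisfies $\min(m,n)<\iw{\varphi_K}\leq\max(m,n)$, then $\Lambda[n-m]\in\MDT(\varphi)$.
\end{corollary}

\end{document}
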